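# The price of conditioning on a regression tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tree-values (Neufeld, Gao and Witten, 2022) provide exact selective inference on a CART tree by conditioning on its splits. The resulting intervals can be very wide, and this is usually blamed on the instability of CART. We bound that instability, and its cost, for every design and every mean vector. At any fixed depth, the fitted tree, including every split point, is unchanged with high probability when a $1/\mathrm{polylog}(np)$ fraction of the responses is redrawn. Tree-value intervals are then within a polylogarithmic factor of the naive intervals, and for regular signals the two agree asymptotically. The worst-case price grows exponentially with depth, and no method can avoid this: at depth of order $\log n$, every selectively valid interval can fail to shrink. The main tool is a new isolation inequality for the winner of an arbitrary optimization over sets with Gaussian weights.

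## 1 Introduction

The CART algorithm (Breiman et al., 1984) is a standard example of an unstable procedure (Breiman, 1996). Neufeld, Gao and Witten (2022) showed that exact inference on its output is nevertheless possible. Following Fithian et al. (2014) and Lee et al. (2016), they condition on the selected regions and obtain truncated normal p-values, called tree-values, and confidence intervals. They found that the intervals are sometimes extremely wide, and attributed this to instability. Bakshi et al. (2024) randomize the tree to shorten the intervals, and Nakamura (2026) treats binary outcomes. Neufeld, Perry and Witten (2026) review the competing approaches.

Two questions are left open. How unstable is CART? And how much precision must be given up for valid inference conditional on the tree that was actually fitted? There is reason for pessimism. Each split is the best of up to $np$ candidates, neighboring candidates have nearly equal gains, and tree-values condition on the exact winner.

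Existing theory does not answer the second question. Kivaranovic and Leeb (2021) show that polyhedral intervals often have infinite expected length, which does not determine their typical length. Andrews et al. (2024) show that conditional intervals approach the usual ones when one of finitely many candidates wins with probability tending to one. That premise fails for CART with a smooth signal, because split points fluctuate at the cube-root rate (Bühlmann and Yu, 2002; Banerjee and McKeague, 2007). Simultaneous intervals (Berk et al., 2013; Wager and Walther, 2015) have controlled length but lack selective coverage.

On the first question, Caponnetto and Rakhlin (2006) show that empirical risk minimizers over Donsker classes move little in $L^2$ when $o(\sqrt n)$ observations change. Hara and Yoshida (2023) construct randomized tree algorithms with low sensitivity. We know of no earlier result that controls the exact output of unmodified CART uniformly over designs and signals.

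In this paper, we address both questions in the Gaussian model of Neufeld, Gao and Witten (2022). For a tree of depth $D$, pruned or not, we prove the following.

1. For every design and mean vector, the exact tree is stable under redrawing a fraction $(D\log np)^{-O(D)}$ of the responses. Tree-value intervals are at most $(D\log np)^{O(D)}$ times as wide as naive intervals, with high probability.
2. When the population splits are well separated, the ratio of the widths tends to one.
3. There are designs on which every selectively valid interval is wider than the naive one by a factor of order $2^D$.

Thus exact selective inference is uniformly efficient up to a factor $n^{o(1)}$ at depths $o(\log n/\log\log n)$, for $p$ polynomial in $n$. It can be inconsistent at depths of order $\log n$.

Section 2 reviews CART and tree-values. Section 3 presents the isolation inequality and the stability theorem. Section 4 gives the upper and lower bounds on width, and Section 5 discusses what remains open. Proofs are in the appendices.

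## 2 Background

### 2.1 Notation for Regression Trees

Let $X\in\mathbb R^{n\times p}$ be fixed, with $n\ge2$, and let $Y\sim N_n(\mu,\sigma^2I_n)$. We identify a region with the set $R$ of observations that it contains. For a nonempty proper subset $S\subset R$, define the unit vector

$$
u_S=c_S\Big(1_S-\frac{|S|}{|R|}1_R\Big),\qquad c_S^2=\frac{|R|}{|S|\,(|R|-|S|)}. \tag{1}
$$

Splitting $R$ into $S$ and $R\setminus S$ reduces the residual sum of squares by the *gain* $(u_S^\top y)^2$, and $u_{R\setminus S}=-u_S$.

Let $\mathcal C(R)$ contain both sides of every admissible split of $R$, so that $|\mathcal C(R)|\le 2np$. Admissibility may depend on $X$, on $R$ and on the depth of $R$, but not on $y$. CART chooses the $S\in\mathcal C(R)$ that maximizes $u_S^\top y$, and recurses to depth at most $D$. If several thresholds define the same $S$, a fixed rule picks one. We call the result the *grown tree*.

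For $\lambda\ge0$, the *pruned tree* is the rooted subtree that maximizes the sum of $(\text{gain}-\lambda)$ over its splits. All ties have probability zero.

### 2.2 A Review of Tree-Values

Let $\nu^\top\mu$ be the mean of a region of the pruned tree, or the difference between the means of two sibling regions. Put $y'(\phi)=y+(\phi-\nu^\top y)\nu/\|\nu\|^2$. The *truncation set* consists of those $\phi$ for which the region, or the sibling pair, is also selected from $y'(\phi)$. A cheaper variant requires the whole branch to be selected. In either case, the set contains every $\phi$ that leaves the branch unchanged.

Let $F_\theta$ be the distribution function of $N(\theta,\sigma^2\|\nu\|^2)$ truncated to this set. The *tree-value interval* is

$$
\{\theta:\ \alpha/2\le F_\theta(\nu^\top y)\le1-\alpha/2\}.
$$

The *tree-value* for $H_0:\nu^\top\mu=0$ is the probability of $\{|\phi|\ge|\nu^\top y|\}$ under $F_0$. The interval has *selective coverage*: for every $\mu$, it covers with probability $1-\alpha$ conditional on the selection. The *naive interval* is $\nu^\top y\pm z_{\alpha/2}\sigma\|\nu\|$.

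Throughout, $C$ and $c$ denote positive absolute constants unless stated otherwise, and $\eta\in(0,1/2]$.

## 3 The Stability of CART

### 3.1 An Isolation Inequality

Consider choosing the largest of $N$ linear statistics. In general, the winner can be extremely fragile. If the statistics are projections on $N$ equally spaced directions in a plane, a perturbation of order $1/N$ changes it. Our first result shows that this cannot happen when the statistics are sums over sets.

**Theorem 1.** *Let $\mathcal S$ be any family of $N\ge2$ subsets of $\{1,\dots,n\}$, and let $\mathrm{pen}:\mathcal S\to\mathbb R$ be arbitrary. Let $\hat S$ maximize $\mathrm{score}(S)=\sum_{i\in S}Y_i-\mathrm{pen}(S)$. For every $\mu$, with probability at least $1-\eta$,*

$$
\mathrm{score}(\hat S)-\mathrm{score}(T)\ \ge\ \frac{\eta\,\sigma\,|\hat S\triangle T|^{1/2}}{C\log^{3/2}(N/\eta)}\qquad\text{for all }T\in\mathcal S .
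$$

The isolation lemmas of Mulmuley et al. (1987) and Beier and Vöcking (2006) guarantee a gap of order $1/n$ between the winner and the runner-up. Theorem 1 does not depend on $n$, and it separates each competitor at the scale of its own noise. It applies, for instance, to best-subgroup searches and to globally optimized policy trees.

The exponent $3/2$ cannot be reduced below one. If $\mathcal S$ contains all subsets of $k$ observations and $\mu$ and $\mathrm{pen}$ vanish, the smallest gap is of order $\sigma/k=\sigma/\log_2N$.

Nazarov (2003) bounds the Gaussian perimeter of one polyhedron. Summing that bound over the possible winners would cost a factor $N$. We instead need a bound relative to the probability of each winner, which requires a geometric condition.

**Definition 1 (Acute family).** Unit vectors $a_1,\dots,a_M$ are *$\kappa$-acute* if $\sum_i\omega_i^2\le\kappa\|\sum_i\omega_ia_i\|^2$ for all $\omega_1,\dots,\omega_M\ge0$.

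Unit vectors with nonnegative inner products are 1-acute. For a fixed $S$, this includes the normalized vectors $1_S-1_T$, since all of them are nonnegative on $S$ and nonpositive elsewhere. Let $\gamma$ denote the standard Gaussian measure and $\mathbb B$ the closed unit ball.

**Proposition 1.** *Let $a_1,\dots,a_M$ be $\kappa$-acute, and let $K_t=\{x:a_i^\top x\ge h_i+t\text{ for all }i\}$. Suppose that $Q$ is closed and convex, and that $\gamma(Q\cap K_0)\ge e^{-\Lambda}$ for some $\Lambda\ge1$. Then, for all $\varepsilon>0$,*

$$
\gamma\big\{(Q+\varepsilon\sqrt{6\kappa\Lambda}\,\mathbb B)\cap K_\varepsilon\big\}\ \ge\ \Big\{1-280\,\varepsilon\Lambda\sqrt{\kappa\log(eM)}\Big\}\,\gamma(Q\cap K_0).
$$

In words, all of the constraints can be tightened at a small relative cost, even when $K_0$ is rare, provided that $Q$ is relaxed slightly. For CART, $K_0$ will describe the current split and $Q$ the earlier ones.

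### 3.2 The Margin of a CART Tree

The vectors in (1) are centered and normalized, so their differences need not have nonnegative inner products. They are nevertheless acute. For $T\ne S$, write $a_{S,T}=(u_S-u_T)/\|u_S-u_T\|$.

**Lemma 1.** *For every region $R$ and every nonempty proper $S\subset R$, the vectors $a_{S,T}$, with $T\ne S$ ranging over the nonempty proper subsets of $R$, are 25-acute.*

Let $\mathcal N(y)$ collect the vectors $a_{S,T}$ over all splits of the grown tree, where $S$ is the chosen set and $T$ is any other member of $\mathcal C(R)$. Taking $T=R\setminus S$ shows that $u_S\in\mathcal N(y)$.

**Definition 2 (Margin).** The *margin* $\Delta(y)$ is the supremum of those $\varepsilon$ such that every $y'$ with $\max_{a\in\mathcal N(y)}|a^\top(y'-y)|\le\varepsilon$ yields the same grown tree and the same pruned tree as $y$.

In particular, no perturbation of Euclidean length less than $\Delta(y)$ changes either tree. For a sufficiently large absolute constant $C_0$, define

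$$
L=\log(np/\eta),\qquad A=L\,(C_0DL)^{D/2}. \tag{2}
$$

**Theorem 2.** *For every $X$, $\mu$, $\lambda$ and $D\ge1$, we have $\mathrm{pr}\{\Delta(Y)\ge\sigma\eta/A\}\ge1-\eta$.*

The covariates may be arbitrarily dependent, and the expected gains of different splits may be tied. Because the bound is uniform in $\mu$, it also holds for $Y=Y_0+\sigma Z$, where $Z$ is standard normal and $Y_0$ is any random vector independent of $Z$.

**Corollary 1.** *Obtain $Y'$ from $Y$ by redrawing each response from its own distribution, independently with probability $\delta$. If $\delta\le c\eta^2/(DLA^2)$, then $Y$ and $Y'$ yield identical grown trees and identical pruned trees with probability at least $1-2\eta$.*

At fixed depth, the probability that anything in the tree changes is therefore at most $\sqrt\delta$ times a power of $\log(np/\delta)$. Up to logarithms, a shallow CART tree is no more fragile than a single comparison between two sample means.

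## 4 The Width of Selective Intervals

### 4.1 Arbitrary Designs and Signals

The margin bounds the distance from $\nu^\top y$ to the boundary of its truncation set. This distance controls both width and power.

**Theorem 3.** *Let $w=2A\log(4/\alpha)/\eta$. For every $X$, $\mu$ and $\lambda$, with probability at least $1-\eta$, the following hold for all regions and sibling pairs of the pruned tree simultaneously.*

*(i) The tree-value interval is contained in $\nu^\top Y\pm w\sigma\|\nu\|$.*

*(ii) The tree-value is at most $\alpha$ whenever $|\nu^\top Y|\ge w\sigma\|\nu\|$.*

Fix $\alpha$ and $\eta$, and let $p$ be polynomial in $n$. If $D=o(\log n/\log\log n)$, then $w=n^{o(1)}$. A region with $m$ observations then receives an interval of length $\sigma m^{-1/2}n^{o(1)}$, whatever the design and the signal. The bound holds with high probability, so it is compatible with an infinite expected length.

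### 4.2 Regular Signals

We next show that conditioning can be free. In this subsection, the covariate vectors are drawn independently from a distribution $P$ on $\mathbb R^p$, and $\mu_i=f(x_i)$ for a bounded function $f$. We hold $p$, $D$ and $\sigma$ fixed, and all splits are admissible.

For a box $R$ and an axis-aligned half-space $H$, the population version of $n^{-1/2}u_{R\cap H}^\top Y$ is

$$
U(R,H)=\Big\{\frac{P(R)}{P(R\cap H)\,P(R\setminus H)}\Big\}^{1/2}\int_{R\cap H}(f-\bar f_R)\,dP .
$$

Here $\bar f_R$ is the mean of $f$ on $R$, and $U(R,H)=0$ if either side has probability zero.

**Definition 3 (Regular branch).** Boxes $\mathbb R^p=R^{(0)}\supset\dots\supset R^{(J)}$, with $1\le J\le D$, form a *regular branch* if there are $b_0,\beta>0$ with the following property. For each $j<J$, the box $R^{(j+1)}$ is one side of the split of $R^{(j)}$ by an axis-aligned half-space $H_j$ with $U(R^{(j)},H_j)>0$, and

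$$
U(R^{(j)},H_j)-U(R^{(j)},H)\ \ge\ b_0\,P\{R^{(j)}\cap(H\triangle H_j)\}^{\beta}\qquad\text{for all }H .
$$

A smooth nondegenerate maximum corresponds to $\beta=2$. For example, if $P$ is uniform on $[0,1]$ and $f(x)=x$, then every branch of the population tree is regular.

**Theorem 4.** *Suppose that $R^{(0)},\dots,R^{(J)}$ is a regular branch and that $\lambda=o(n)$. With probability tending to one, the pruned tree contains a branch $\hat R^{(0)},\dots,\hat R^{(J)}$ with $P(\hat R^{(j)}\triangle R^{(j)})=o(1)$ for each $j$. For its last region, and for its last sibling pair, the tree-value interval has endpoints*

$$
\nu^\top Y\pm\{z_{\alpha/2}+o_{\mathrm{pr}}(1)\}\,\sigma\|\nu\| .
$$

The theorem does not require the fitted split points to settle on particular observations. Nearby thresholds remain nearly tied, but these ties involve directions that are almost orthogonal to $\nu$. On regular branches, tree-values attain the precision of the naive intervals, whereas an even sample split loses a factor $\sqrt2$.

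### 4.3 Deep Trees

The exponential dependence on depth in (2) is necessary, and not only for tree-values. Call an interval procedure for sibling differences *selectively valid* if, for every $\mu$ and every pair of sets of observations, it covers with probability at least $1-\alpha$ given that the two sets are siblings. Validity given a finer event, such as the branch, implies this property.

**Theorem 5.** *There is an absolute constant $c>0$ such that the following holds for all sufficiently large $D$. There are a binary design with $p\le n\le2^{9D+1}$, a mean vector $\mu$, and a set $W$ of $m=4^D$ observations, with two properties.*

*(i) With probability tending to one as $D\to\infty$, $W$ is a terminal region of the unpruned tree of depth $D+1$, and its sibling has $m^4$ observations.*

*(ii) For every selectively valid procedure, the interval for this sibling difference has length at least $c\sigma$ with probability at least $0.85-3\alpha$.*

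The naive interval here has length of order $\sigma2^{-D}$, and $m$ is of order $n^{2/9}$. Both regions are polynomially large, yet a selective interval is no more precise, up to a constant, than one based on a single observation. By contrast, a union bound over all possible contrasts gives unconditional coverage with length $O(\sigma D2^{-D})$.

In the construction, CART performs a binary search for $\sum_{i\in W}Y_i$. Each level asks which of two large groups $W$ should join, and the answer reveals one more bit of this sum. After $D$ levels, the tree has revealed the sum to within the noise of one observation, so little information is left for inference.

## 5 Discussion

The cost of conditioning on a CART tree is governed by its depth. The number of observations and the number of covariates enter only through logarithms. Theorem 4 shows that wide intervals on a shallow branch point to a weak or tied signal. Theorem 5 shows that a uniformly efficient method for deep trees must change either the tree, as Bakshi et al. (2024) do, or the guarantee.

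Several questions remain.

- The logarithm of the worst-case price lies between order $D$ and order $D\log\{D\log(np)\}$. We have not closed this gap.
- The constants in Theorems 2 and 3 are not intended for numerical use.
- The example in Theorem 5 is adversarial and contains a few very large means. We do not know whether deep trees incur a comparable cost under natural random designs.
- Our stability results use a Gaussian component of the noise and hold the covariates fixed. They do not cover discrete responses or the deletion of observations.

## Appendix A. Proofs for Section 3.1

### A.1 Proof of Proposition 1

We change variables along the metric projection onto a polyhedron, as in the Gaussian Steiner formula (McCoy and Tropp, 2014). We combine this with a union bound over sparse subspaces, which is familiar from sparse regression.

Put $\ell=\log(eM)$, $t=1/(20\sqrt{\kappa\ell})$ and $E=Q\cap K_0$. Acuteness implies that the origin is not in the convex hull of the $a_i$. Hence some direction increases every $a_i^\top x$, and $K_t$ is nonempty.

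Let $\pi(x)$ be the projection of $x$ onto $K_t$, and let $r(x)=\pi(x)-x$. Let $V(x)$ be the span of the normals of the constraints that are active at $\pi(x)$, and let $k(x)=\dim V(x)$.

*Step 1: the displacement is short.* By the optimality conditions and Carathéodory's theorem, $r=\sum_i\omega_ia_i$, where $\omega_i\ge0$ and the sum has at most $k$ terms, all of them active. For $x\in K_0$,

$$
\|r\|^2=\sum_i\omega_i(h_i+t-a_i^\top x)\le t\sum_i\omega_i\le t\sqrt{\kappa k}\,\|r\| .
$$

Therefore

$$
\|r(x)\|^2\le\kappa t^2k(x)=\frac{k(x)}{400\ell}\qquad(x\in K_0). \tag{3}
$$

*Step 2: a change of variables.* For $s>0$, let $\Psi_s(x)=\pi(x)+s\{x-\pi(x)\}$. This map is injective, because $\pi\{\Psi_s(x)\}=\pi(x)$. It is piecewise affine. Where $\pi(x)$ lies in the relative interior of a given face, $\pi$ is the projection onto the affine hull of that face. So the Jacobian determinant of $\Psi_s$ is $s^{k(x)}$ almost everywhere. For $Z\sim\gamma$ and any Borel set $F$,

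$$
\gamma\{\Psi_s(F)\}=\mathbb E\Big[1_F(Z)\,s^{k}\exp\big\{-(1-s)Z^\top r-(1-s)^2\|r\|^2/2\big\}\Big]. \tag{4}
$$

*Step 3: few constraints are active.* Write $\mathbb E_E$ for expectation given $Z\in E$, and put $\bar k=\mathbb E_Ek$. Let $P_V$ be the orthogonal projection onto $V$.

At most $M^j$ subspaces of dimension $j$ are spanned by normals, and each fixed one satisfies $\mathbb E\exp(\|P_VZ\|^2/4)=2^{j/2}$. Hence

$$
\mathbb E\exp\big(\|P_{V(Z)}Z\|^2/4-2k\ell\big)\le\sum_{j\ge0}M^j2^{j/2}e^{-2j\ell}\le2 .
$$

Restricting to $E$ and applying Jensen's inequality gives $\mathbb E_E\|P_VZ\|^2\le8\ell\bar k+7\Lambda$. Since $r\in V$, the Cauchy–Schwarz inequality and (3) yield

$$
\mathbb E_E|Z^\top r|\le\frac1{20}\big\{\bar k(8\bar k+7\Lambda)\big\}^{1/2}\le\frac{3\bar k+2\Lambda}{20}. \tag{5}
$$

Now take $s=2$ and $F=E$ in (4). The left side is at most one, so Jensen's inequality gives

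$$
\bar k\log2\le\Lambda+\mathbb E_E|Z^\top r|+\mathbb E_E\|r\|^2/2 .
$$

By (3) and (5), $\bar k\le3\Lambda$.

*Step 4: the tightened set is not too small.* Let $F=\{x\in E:k(x)\le6\Lambda\}$. Markov's inequality gives $\gamma(F)\ge\gamma(E)/2$, so (5) gives $\mathbb E_F|Z^\top r|\le1.1\Lambda$. Take $s=1/2$ in (4). By Jensen's inequality and (3),

$$
\gamma\{\Psi_{1/2}(F)\}\ge\tfrac12e^{-\Lambda}\exp(-6\Lambda\log2-0.55\Lambda-0.002\Lambda)\ge e^{-7\Lambda}.
$$

Put $b=\sqrt{6\kappa\Lambda}$. For $x\in F$, the point $\Psi_{1/2}(x)$ is the midpoint of $x\in K_0$ and $\pi(x)\in K_t$. By (3), it lies within $bt/2$ of $x$. Thus the convex set

$$
G=\{Q+(bt/2)\mathbb B\}\cap K_{t/2}
$$

satisfies $\gamma(G)\ge e^{-7\Lambda}$.

*Step 5: interpolation.* If $\varepsilon>t/2$, the claimed lower bound is negative. Otherwise, let $\theta=2\varepsilon/t$. Convexity gives

$$
(1-\theta)E+\theta G\subset(Q+b\varepsilon\mathbb B)\cap K_\varepsilon .
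$$

By log-concavity of Gaussian measure (Prékopa, 1971), the right side has measure at least

$$
\gamma(E)^{1-\theta}\gamma(G)^\theta\ge(1-7\Lambda\theta)\gamma(E).
$$

Finally, $7\Lambda\theta=280\,\varepsilon\Lambda\sqrt{\kappa\ell}$. ∎

### A.2 Proof of Theorem 1

Rescale and translate so that the data have distribution $\gamma$. The event that $S$ wins is a polyhedron with the 1-acute normals $(1_S-1_T)/|S\triangle T|^{1/2}$.

Take $\Lambda=\log(2N/\eta)$. The sets $S$ that win with probability less than $e^{-\Lambda}$ have total probability at most $\eta/2$. Apply Proposition 1 with $Q=\mathbb R^n$ to every other $S$, and sum. The winner satisfies all of its constraints with slack $\varepsilon$, except with probability at most $\eta/2+280\varepsilon\Lambda\sqrt{\log(eN)}$. Choose $\varepsilon$ to make this equal to $\eta$. ∎

## Appendix B. Proofs for Section 3.2

### B.1 Proof of Lemma 1

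Fix $S$. For each $T$, let $\rho=u_S^\top u_T$ and $d_T=\|u_S-u_T\|$, so that $d_T^2=2(1-\rho)$. Define

$$
\xi_1=\frac{|S\setminus T|}{|S|},\qquad \xi_2=\frac{|T\setminus S|}{|R\setminus S|}.
$$

Direct calculation gives

$$
\rho=(c_T/c_S)(1-\xi_1-\xi_2). \tag{6}
$$

Suppose that $\rho>0$. Multiply (6) by the same identity with $S$ and $T$ exchanged. Both bracketed factors lie in $(0,1]$, so $\rho^2\le1-\xi_1-\xi_2$. Hence $\xi_1+\xi_2\le1-\rho^2\le d_T^2$.

Call $T$ *near* if $d_T^2\le1/2$, and *far* otherwise. Let $\Pi$ be the projection onto the orthogonal complement of $\mathrm{span}(1_S,1_{R\setminus S})$. For near $T$, put $e_T=c_T(1_S-1_T)$. Then

$$
\Pi e_T=\Pi(u_S-u_T),\qquad \|\Pi e_T\|^2=1-\rho^2\in[7d_T^2/8,\ d_T^2].
$$

Moreover, $e_T-\Pi e_T=c_T(\xi_11_S-\xi_21_{R\setminus S})$, which has squared norm at most $(\xi_1+\xi_2)\|e_T\|^2\le d_T^2\|e_T\|^2$. It follows that

$$
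7d_T^2/8\le\|e_T\|^2\le2d_T^2,\qquad \|e_T-\Pi e_T\|\le\sqrt2\,d_T^2 . \tag{7}
$$

Now let $r=\sum_T\omega_Ta_{S,T}$ with all $\omega_T\ge0$. Since $u_S^\top a_{S,T}=d_T/2$, we have $\sum_T\omega_Td_T\le2\|r\|$. In particular,

$$
\sum_{\rm far}\omega_T^2\le\Big(\sqrt2\sum_{\rm far}\omega_Td_T\Big)^2\le8\|r\|^2 .
$$

For the near sets, write

$$
q=\sum_{\rm near}\omega_T\frac{e_T}{d_T}=\Pi r-\sum_{\rm far}\omega_T\Pi a_{S,T}+\sum_{\rm near}\omega_T\frac{e_T-\Pi e_T}{d_T}.
$$

By (7), $\|q\|\le\|r\|+\sqrt2\sum_T\omega_Td_T\le(1+2\sqrt2)\|r\|$. The vectors $e_T$ have nonnegative inner products, so (7) also gives $\|q\|^2\ge(7/8)\sum_{\rm near}\omega_T^2$. Thus $\sum_{\rm near}\omega_T^2\le17\|r\|^2$. Adding the two bounds proves the lemma. ∎

### B.2 Proof of Theorem 2

Take $\sigma=1$, and let $\mathrm{slack}(y)=\min_{a\in\mathcal N(y)}a^\top y$.

*Step 1: growing.* Fix one of the $2^{D-1}$ routes through the tree, specified by whether we follow the chosen set or its complement at each split. Let $m_j(\varepsilon)$ be the probability that $a_{S,T}^\top Y\ge\varepsilon$ for every comparison at the first $j$ splits on this route. A route that has ended imposes no further constraints, and $m_0=1$.

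Choose $\Lambda=CDL$ large enough that $D2^D(2np)^De^{-\Lambda}\le\eta/4$, and put $b=\sqrt{150\Lambda}$. Consider a history of $j-1$ chosen sets and a next choice $S$. There are at most $(2np)^D$ such pairs.

Let $Q$ be the set on which the constraints of the history hold with slack $(1+b)\varepsilon$. Let $K_0$ be the set on which $S$ wins at the next node. By Lemma 1, Proposition 1 applies to $Y-\mu$ whenever $\mathrm{pr}(Y\in Q\cap K_0)\ge e^{-\Lambda}$.

On $(Q+b\varepsilon\mathbb B)\cap K_\varepsilon$, all constraints of the first $j$ splits hold with slack $\varepsilon$. These sets are disjoint for different pairs. The probabilities of the sets $Q\cap K_0$ sum to $m_{j-1}\{(1+b)\varepsilon\}$. Therefore

$$
m_j(\varepsilon)\ge m_{j-1}\{(1+b)\varepsilon\}-C\varepsilon\Lambda\sqrt L-(2np)^De^{-\Lambda}.
$$

Iterating, and taking a union bound over routes, gives

$$
\mathrm{pr}\{\mathrm{slack}(Y)<\varepsilon\}\le C\,2^D\varepsilon\Lambda\sqrt L\,(1+b)^{D-1}+\eta/4 . \tag{8}
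$$

*Step 2: pruning.* Let $0<\varepsilon\le1$ and $\varepsilon'=(2+2^{D/2+1})\varepsilon$. Fix a grown tree, including its chosen sets, and a pruned subtree. Let $F$ be the set of $y$ that produce this pair and satisfy $\mathrm{slack}(y)\ge\varepsilon'$.

The vectors $u_S$ of the chosen sets are orthonormal. Define

$$
h=2\varepsilon\Big(\sum_{\rm retained}u_S-\sum_{\rm pruned}u_S\Big),\qquad\text{so that}\quad\|h\|\le2^{D/2+1}\varepsilon .
$$

Let $y\in F$, and suppose that $|a^\top(y'-y-h)|\le\varepsilon$ for all $a\in\mathcal N(y)$. Every constraint still holds strictly at $y'$, so the grown tree is unchanged and each $u_S^\top y'$ is positive. Relative to $y$, every retained split has a larger gain and every pruned split has a smaller gain. The pruned tree is therefore unchanged as well.

Thus $\Delta\ge\varepsilon$ on $F+h$, and these translated sets are disjoint for different pairs.

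There are at most $(5np)^{2^D}$ pairs. With $\Lambda'=C2^DL$, the sets $F$ of probability less than $e^{-\Lambda'}$ have total probability at most $\eta/4$. For any other $F$, the normal moment generating function gives

$$
\mathbb E\{h^\top(Y-\mu)\mid Y\in F\}\le\|h\|\sqrt{2\Lambda'} .
$$

By Jensen's inequality,

$$
\mathrm{pr}(Y\in F+h)\ge\mathrm{pr}(Y\in F)\exp\big(-\|h\|\sqrt{2\Lambda'}-\|h\|^2/2\big).
$$

Summing over pairs, we obtain

$$
\mathrm{pr}\{\Delta(Y)<\varepsilon\}\le\mathrm{pr}\{\mathrm{slack}(Y)<\varepsilon'\}+C\varepsilon2^D\sqrt L+\eta/4 .
$$

By (8), this is at most $\varepsilon L(CDL)^{D/2}+\eta/2$. Take $\varepsilon=\eta/A$, with $C_0$ sufficiently large. ∎

### B.3 Proof of Corollary 1

Let $Y''$ have the same distribution as $Y$, be jointly normal with it, and have correlation $1-\delta$ with it in each coordinate, independently across coordinates.

Over all possible trees, there are at most $2(2np)^{D+1}$ vectors $a_{S,T}$. Each satisfies $a^\top(Y''-Y)\sim N(0,2\delta\sigma^2)$. With probability at least $1-\eta$, all of these variables are at most $C\sigma\sqrt{\delta DL}<\sigma\eta/A$ in absolute value. By Theorem 2, $Y$ and $Y''$ yield the same trees with probability at least $1-2\eta$.

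To pass to $Y'$, expand the indicator of each possible output in product Hermite polynomials. Conditional expectation given $Y$ multiplies a polynomial in $Y''$ by $(1-\delta)^{\rm degree}$. It multiplies the same polynomial in $Y'$ by $(1-\delta)^j$, where $j$ is the number of variables that the polynomial involves.

Since $j$ is at most the degree, the probability that $Y$ and $Y'$ both yield a given output is at least the corresponding probability for $Y$ and $Y''$. Summing over outputs completes the proof. ∎

## Appendix C. Proofs for Section 4

### C.1 Proof of Theorem 3

Work in units of $\sigma\|\nu\|$, and let $x$ be the observed statistic. On the event in Theorem 2, every truncation set contains $(x-\varepsilon,x+\varepsilon)$, where $\varepsilon=\eta/A\le1$.

Let $\bar\Phi$ be the standard normal upper tail. For $z\ge w$,

$$
\frac{\bar\Phi(z)}{\bar\Phi(z-\varepsilon)}\le e^{-\varepsilon(z-\varepsilon/2)}\le\frac\alpha4 .
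$$

Hence, for $\theta=x-z$,

$$
1-F_\theta(x)\le\frac{\bar\Phi(z)}{\bar\Phi(z-\varepsilon)-\bar\Phi(z)}\le\frac\alpha3 .
$$

So this $\theta$ is outside the interval. The case $\theta=x+z$ is symmetric, which proves (i). If $|x|\ge w$, the tree-value is at most twice the same ratio with $z=|x|$, which proves (ii). ∎

### C.2 Proof of Theorem 4

In this proof, constants may depend on $P$, $f$, $\sigma$, $p$, $D$ and the regular branch. With probability tending to one, three events hold.

- The empirical averages of $1_R$ and $f1_R$ are within $n^{-1/3}$ of their expectations, uniformly over boxes. This follows because boxes form a Vapnik–Chervonenkis class.
- We have $|u_S^\top(Y-\mu)|\le C\sqrt{\log n}$ for all splits of all boxes, by a union bound.
- We have $\Delta(Y)\ge(\log n)^{-C}$, by Theorem 2 with $\eta=1/\log n$.

We work on their intersection.

*Step 1: the splits are localized.* Suppose that a node $\hat R$ satisfies $P(\hat R\triangle R^{(j)})\le\zeta$, where $\zeta\ge n^{-1/3}$ is a negative power of $n$. We claim that, for every $H$,

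$$
\big|n^{-1/2}u_{\hat R\cap H}^\top Y-U(R^{(j)},H)\big|\le C\zeta^{1/4}, \tag{9}
$$

where a trivial split has statistic zero.

If one side of the population split has probability less than $\zeta^{1/2}$, then both terms are $O(\zeta^{1/4})$, because $f$ is bounded. Otherwise, the moments that define the two terms differ by $O(\zeta)$, and the formula for $U$ has derivatives of order at most $\zeta^{-3/4}$. The noise is negligible in either case. This proves (9).

Let $S$ be the chosen set. By (9) and Definition 3, its half-space differs from $H_j$ on a subset of $R^{(j)}$ of probability $O(\zeta^{1/(4\beta)})$. The same argument shows that each competitor $T$ satisfies at least one of

$$
|S\triangle T|\le Cn(\zeta+\zeta^{1/(4\beta)}),\qquad (u_S-u_T)^\top Y\ge\sqrt n\,\zeta^{1/4}.
$$

Induction over the $J$ levels gives a fitted branch that converges to the regular one. It also gives a $\tau\in(0,1/3)$ such that every comparison on this branch satisfies

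$$
|S\triangle T|\le n^{1-\tau}\qquad\text{or}\qquad a_{S,T}^\top Y\ge n^{\tau}. \tag{10}
$$

Both children of every split on the branch contain at least $cn$ observations, and every gain on it is at least $cn$.

*Step 2: close competitors are nearly orthogonal to the contrast.* Let $\hat\nu=\nu/\|\nu\|$, so that $\|\hat\nu\|_\infty\le Cn^{-1/2}$. Suppose that $|S\triangle T|\le n^{1-\tau}$. Then (6) gives $d_T^2\le Cn^{-\tau}$.

In the notation of Appendix B.1,

$$
u_S-u_T=e_T-(e_T-\Pi e_T)+(d_T^2/2)u_S ,
$$

and $e_T$ is supported on $S\triangle T$. By (7),

$$
|a_{S,T}^\top\hat\nu|\le\sqrt{2|S\triangle T|}\,\|\hat\nu\|_\infty+2d_T\le Cn^{-\tau/2}.
$$

On the other hand, $a_{S,T}^\top Y\ge\Delta(Y)\ge(\log n)^{-C}$.

*Step 3: the truncation is asymptotically absent.* By Step 2 and (10), replacing $Y$ with $Y+s\hat\nu$ preserves every comparison on the branch, for all $|s|\le n^{\tau/4}$ and large $n$. The gains on the branch remain greater than $\lambda$. The branch therefore survives pruning, since adding any of its missing splits would improve the pruning objective.

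In standardized units, the truncation set thus contains an interval around the observed statistic $x$ whose radius tends to infinity. Consequently $F_{x-z}(x)\to1-\bar\Phi(z)$ for each fixed $z$. Since $F_\theta(x)$ is monotone in $\theta$, the endpoints converge as claimed. ∎

### C.3 Proof of Theorem 5

Take $\sigma=1$ and $m=4^D$. Constants do not depend on $D$, and $D$ is large.

*Step 1: the design.* We use binary words $v$ of length $|v|\le D$. The observations consist of:

- the set $W$, of size $m$;
- a block $B_v$ of size $m^4$ for each word of length $D$;
- a single marker $z_v$ for each word of length less than $D$.

Let $P_v$ be the union of all blocks and markers whose word begins with $v$. For each $v$ with $|v|<D$, there are two covariates, namely the indicators of

$$
S_{v,1}=P_{v1}\cup W\qquad\text{and}\qquad S_{v,0}=P_{v1}\cup\{z_v\}.
$$

All splits are admissible. For a constant $q$ chosen below, put

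$$
\mu_v=\sum_{i\le|v|}(2v_i-1)4^{-i},\qquad \tau_v=q\,2^D\sum_{i\le|v|}(2v_i-1)2^{-i}.
$$

Observations in $W$ have mean zero, and those in $B_v$ have mean $\mu_v$. The marker $z_v$ has mean $\tau_v-(m-1)\mu_v$, which is at most $m$ in absolute value.

*Step 2: the path of $W$.* Consider the node $R_v=P_v\cup W$, where $|v|=j<D$. Its candidate splits are $S_{v,0}$ and $S_{v,1}$, the sets $S_{v',0}$ and $S_{v',1}$ for proper extensions $v'$ of $v$, and the split that separates $W$ from $P_v$.

The last of these has $|u^\top\mu|=O(\sqrt m)$. For all of the others, $W$ and the markers affect $u^\top\mu$ by $O(1)$. Ignoring those terms, the two sets $S_{v,0}$ and $S_{v,1}$ have

$$
u^\top\mu=|R_v|^{1/2}4^{-j-1}\ge m .
$$

A set belonging to a proper extension contains at most a quarter of the blocks, and its mean differs from $\mu_v$ by at most $(4/3)4^{-j-1}$. So its value of $|u^\top\mu|$ is at most $4/\sqrt{27}<0.77$ times as large.

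Let $\mathcal G$ be the event that $|u^\top(Y-\mu)|<m/10$ for all candidates at all of the nodes $R_v$. There are $O(m)$ candidates, so

$$
\mathrm{pr}_{\mu'}(\mathcal G^c)\le e^{-cm^2}\qquad\text{whenever }\|\mu'-\mu\|\le2\sqrt m . \tag{11}
$$

On $\mathcal G$, CART chooses $S_{v,1}$ or $S_{v,0}$ at $R_v$. The child containing $W$ is then $R_{v1}$ or $R_{v0}$, respectively. After $D$ splits, $W$ lies in a node $B_v\cup W$, and the only available split separates $W$ from $B_v$. This proves (i).

Since $|S_{v,1}|+|S_{v,0}|=|R_v|$, the two sets have the same normalizing constant in (1). Hence $S_{v,1}$ beats $S_{v,0}$ exactly when $g_v^\top Y>0$, where

$$
g_v=1_W-1_{\{z_v\}}-\frac{m-1}{|R_v|}1_{R_v},\qquad\|g_v\|^2\le m+1 .
$$

Let $G=\sum_{i\in W}Y_i$, and let $\epsilon_v$ be the noise of the marker $z_v$. Then

$$
g_v^\top Y=G-\tau_v-\epsilon_v-(m-1)(\bar Y_{R_v}-\mu_v). \tag{12}
$$

The last term has mean $O(m^{-2})$ and standard deviation at most $1/m$. With probability tending to one, it is at most one in absolute value for all $v$. Also, $|g_v^\top\mu|\le C\sqrt m$.

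*Step 3: the last comparison is close.* By (12), the path is a noisy bisection search for $G$ in $[-q2^D,q2^D]$. The interval associated with $v$ is $\tau_v\pm q2^{D-|v|}$.

Let $\hat v$ be the word of length $D-1$ on the path, so that its interval has radius $2q$. The variable $G\sim N(0,4^D)$ has density at most $2^{-D-1}$ and is independent of the markers. Choose $q$ so that $\mathrm{pr}(|G|>q2^D)\le0.03$.

Suppose that $|G|\le q2^D$ and that $G$ lies more than $x$ outside the interval of $\hat v$. Then an earlier comparison went the wrong way, so some word $v$ satisfies

$$
x<|G-\tau_v|\le|\epsilon_v|+1 .
$$

There are fewer than $2^D$ words. This event therefore has probability at most $\mathbb E\{(|\epsilon|+1)1_{\{|\epsilon|+1>x\}}\}$, where $\epsilon\sim N(0,1)$. That is at most $0.03$ for a large constant $x$.

Similarly, the probability that some word of length $D-1$ has both $|G-\tau_v|\le x+2q$ and $|\epsilon_v|>x'$ is at most $(x+2q)\,\mathrm{pr}(|\epsilon|>x')$. That is at most $0.03$ for a large constant $x'$.

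With $w_0=x+2q+x'+1$, we conclude that

$$
\mathrm{pr}_\mu\big(\mathcal G,\ |g_{\hat v}^\top Y|\le w_0\big)\ge0.9 . \tag{13}
$$

*Step 4: a change of measure.* Fix a word $v$ of length $D$, with parent $v^-$. Let $E_v$ be the event that $W$ and $B_v$ are siblings. Put $g=(2v_D-1)g_{v^-}$, so that $g^\top Y\ge0$ on $E_v\cap\mathcal G$.

Let $\mu'=\mu-c_1g$, where $c_1=(\log2)/w_0$. Denote the sibling differences under $\mu$ and $\mu'$ by $\theta_v$ and $\theta_v'$. The formula for $g_{v^-}$ shows that $|\theta_v'-\theta_v|=c_1$.

The likelihood ratio of $\mu'$ to $\mu$ is $\chi e^{-c_1g^\top Y}$, where the constant $\chi$ satisfies $\chi\ge e^{-Cm}$. By (11),

$$
\mathrm{pr}_{\mu'}(E_v)\le\chi\,\mathrm{pr}_\mu(E_v)+e^{-cm^2}.
$$

Let $I$ be a selectively valid interval. The likelihood ratio is at least $\chi/2$ when $g^\top Y\le w_0$. Validity under $\mu'$ therefore gives

$$
\frac\chi2\,\mathrm{pr}_\mu\big(E_v,\ g^\top Y\le w_0,\ \theta'_v\notin I\big)\le\mathrm{pr}_{\mu'}(E_v,\ \theta'_v\notin I)\le\alpha\big\{\chi\,\mathrm{pr}_\mu(E_v)+e^{-cm^2}\big\}.
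$$

Divide by $\chi/2$ and sum over the $2^D$ disjoint events $E_v$. Under $\mu$, the probability that the event in (13) occurs and $I$ misses the corresponding $\theta_v'$ is at most $2\alpha+o(1)$. Validity under $\mu$ bounds the probability of missing $\theta_v$ by $\alpha$.

With probability at least $0.9-3\alpha-o(1)$, the interval therefore contains both values, and its length is at least $c_1$. This proves (ii). ∎
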